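# Constant-free, pressure-robust and degree-robust bounds for the Stokes velocity error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an a posteriori estimator for the velocity error of Stokes discretisations in dimension $d=2,3$. It is an upper bound with no unknown constant, and it is invariant under gradient forces. Up to data oscillation it is also a local lower bound for the velocity error alone, with a constant that depends only on the shape regularity of the mesh. This holds for $L^2$ forces, on domains of any topology, and for standard conforming and discontinuous Galerkin methods of degree at least $2d$, whether or not they are pressure-robust or inf-sup stable. Low-order pressure-robust methods are also treated locally. Every other piecewise polynomial approximation is covered after one global solve of lowest-order size.

## 1. Introduction

Consider $-\nu\Delta u+\nabla p=f$, $\operatorname{div}u=0$ in $\Omega$, with $u=0$ on $\partial\Omega$. We want two-sided computable bounds for $\|\nabla(u-u_h)\|$ that are not polluted by the pressure.

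### Previous results

Classical equilibration gives guaranteed bounds [HSV], which can be made robust in the polynomial degree $k$ [CHTV]. These bounds are efficient only for the sum of the velocity and pressure errors. Pressure-robust residual estimators were given in [LMS].

Lederer and Merdon [LM, Theorem 5.2] treat pressure-robust methods with $f\in H(\operatorname{curl})$. For suitably equilibrated stresses $\sigma_h$ they obtain
$$\|\nabla(u-u_h)\|^2\le\nu^{-2}\sum_T\Big(c_1c_2h_T^2\|(1-\Pi_{k-2})\operatorname{curl}f\|_T+\|\operatorname{dev}(\sigma_h-\nu\nabla u_h)\|_T\Big)^2+c_0^{-2}\|\operatorname{div}u_h\|^2 .$$
Here $c_1,c_2$ are unknown interpolation constants and $c_0$ is the inf-sup constant of $\Omega$. Their local efficiency bound [LM, Theorem 8.1] assumes piecewise $H^2$ regularity and contains face traces of the stress error. It uses discrete inf-sup stability and does not track $k$.

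Dong, Wang and Zhao [DWZ] gave the first pressure-robust $hp$ estimates. These are residual estimates for $H(\operatorname{div})$-conforming discontinuous Galerkin (DG) methods, with $f\in H(\operatorname{curl})$ and $\Omega$ simply connected. The upper bound has generic constants, and one of its terms is suboptimal by $k^{1/2}$.

Ding and Li [DL] obtained a guaranteed, degree-robust estimator for Argyris discretisations of degree at least six of the biharmonic equation. Through the stream function this covers one planar Stokes method.

### What is new

To our knowledge, no estimator for general Stokes discretisations was known to be at once free of unknown constants, efficient for the velocity alone, and robust in $k$. Theorem 1 provides one. Compared with [LM] and [DWZ]:

- The constants $c_0,c_1,c_2$ disappear.
- The efficiency constant is independent of $k$, of $\Omega$ and of all discrete inf-sup constants.
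- Only $f\in L^2$ and $u\in H^1$ are needed, and the topology of $\Omega$ is arbitrary.
- The method need not be pressure-robust. Taylor–Hood elements are included.

There are two main ingredients. The first is a pressure recovered element by element from the momentum residual, whose error is bounded by the velocity error. The second is an explicit space of exactly divergence-free fields of degree $2d$, which fixes the remaining constants of this pressure locally.

## 2. Setting and results

Dividing $f$ and $p$ by $\nu$, we take $\nu=1$. Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope. Put $V=H_0^1(\Omega)^d$ and $Z=\{v\in V:\operatorname{div}v=0\}$. For $f\in L^2(\Omega)^d$, let $(u,p)\in Z\times L^2_0(\Omega)$ satisfy
$$(\nabla u,\nabla v)-(p,\operatorname{div}v)=(f,v)\qquad\forall v\in V .$$

**Mesh.** Let $\mathcal T$ be a conforming simplicial mesh. Let $\gamma_T$ be the diameter $h_T$ divided by the inradius of $T$. Unless stated otherwise, $\lesssim$ hides a constant depending only on $\max_T\gamma_T$.

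A vertex $a$ has hat function $\psi_a$ and patch $\omega_a$. The patch is connected through faces, and we write $h$ for the local mesh size. The union of the elements meeting $T$ is $\omega_T$, and the union of those meeting $\omega_T$ is $\omega_T^2$.

An interior face $F=T_+\cap T_-$ has unit normal $n_F$ pointing out of $T_+$ and jump $[w]=w_+-w_-$. On boundary faces $[w]$ is the trace. With $\nabla_h$ the broken gradient, set
$$|||w|||_\omega^2=\sum_{T\subset\omega}\Big(\|\nabla_h w\|_T^2+\sum_{F\subset\partial T}h_F^{-1}\|[w]\|_F^2\Big).$$
For $w\in V$ this equals $\|\nabla w\|_\omega^2$. The norm $\|\cdot\|_{-1,\omega}$ is dual to $\|\nabla\cdot\|_\omega$ on $H^1_0(\omega)^d$.

We write $\mathbb P_m$ for broken scalar, vector or matrix polynomials of degree at most $m$. The $L^2$ projection onto degree $m$, on elements or faces, is $\Pi_m$, with $\Pi_{-1}=0$. Finally, $V_m=V\cap\mathbb P_m$ and $\operatorname{dev}A=A-d^{-1}(\operatorname{tr}A)I$.

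**Oscillation.** Fix a smooth function of integral one supported in a ball inside the reference simplex. Let $\varpi_T$ be its affine transplant to $T$, normalised to integral one. The regularised Poincaré operator is
$$R_Tf(x)=\int_T\varpi_T(y)\int_0^1f(y+t(x-y))\cdot(x-y)\,dt\,dy ,$$
and $Rf$ denotes its elementwise application.

Fix $k\ge1$. For an $n$-simplex $K$ and a face $F$ of $T$ put
$$\kappa_K=\frac{h_K}{2\sqrt{(k+1)(k+1+n)}},\qquad \kappa_{T,F}^2=\frac{|F|}{d\,|T|}\big((d-2)\kappa_F^2+2\kappa_Fh_T\big).$$
Thus $\kappa_T+\kappa_F+\kappa_{T,F}^2\lesssim h_T/k$. Define
$$\operatorname{osc}_T=\kappa_T\|(1-\Pi_k)(f-\nabla R_Tf)\|_T+\frac12\sum_{F\subset\partial T,\ F\not\subset\partial\Omega}\kappa_{T,F}\|(1-\Pi_k)[Rf]\|_F ,$$
and $\operatorname{osc}(\omega)^2=\sum_{T\subset\omega}\operatorname{osc}_T^2$.

**Hypotheses.** Let $u_h\in\mathbb P_k$ be a velocity and $\tau_h\in\mathbb P_k$ a discrete stress. For conforming methods $\tau_h=\nabla u_h$. Section 4 constructs a space $V_c\subset V_{2d}$, and we put $Z_c=V_c\cap Z$. We assume Galerkin orthogonality on $Z_c$:
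$$(\tau_h,\nabla v)=(f,v)\qquad\forall v\in Z_c.\tag{G}$$
We also assume one of two forms of mass conservation:
$$\int_{\partial T}\hat u_h\cdot n_T=0\quad\text{for all }T,\tag{D0}$$
$$(u_h,\nabla\psi_a)=0\quad\text{for all vertices }a.\tag{D1}$$
Here $\hat u_h$ is the average of $u_h$ on interior faces and zero on boundary faces.

Sections 5 and 6 construct a stress $\sigma_*$ and a velocity $s_*\in V$ from finite-dimensional problems on patches. The estimator is $\eta^2=\sum_T(\eta_T^2+\mu_T^2)$, where
$$\eta_T=\|\operatorname{dev}(\sigma_*-\nabla u_h)\|_T+\operatorname{osc}_T,\qquad \mu_T=\|\nabla(u_h-s_*)\|_T+7\gamma_T\|\operatorname{div}s_*\|_T .$$
If $u_h\in V$ satisfies (D0), then $s_*=u_h$. If $u_h\in Z$, then $\mu_T=0$.

**Theorem 1.** *Assume (G), and (D0) or (D1).*

1. *(Guaranteed bound.) $\|\nabla_h(u-u_h)\|\le\eta$.*
2. *(Local efficiency, uniformly in $k$.) For every $T$,*
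$$\eta_T+\mu_T\lesssim\mathcal E_T:=|||u-u_h|||_{\omega_T^2}+\|\tau_h-\nabla_hu_h\|_{\omega_T^2}+\operatorname{osc}(\omega_T^2).$$
3. *(Invariance.) For fixed $u_h,\tau_h$, replacing $f$ by $f+\nabla q$ with $q\in H^1(\Omega)$ changes none of $\eta_T$, $\mu_T$, $\operatorname{osc}_T$.*
4. *(Oscillation.) We have*
$$\operatorname{osc}_T\lesssim\frac{h_T}{k}\inf_{q\in H^1(\Omega),\,f_h\in\mathbb P_{k-1}}\|f-\nabla q-f_h\|_{\omega_T}.$$
*If $f\in H(\operatorname{curl},\Omega)$, then also*
$$\operatorname{osc}_T\lesssim\frac{h_T^2}{k^2}\|(1-\Pi_{k-2})\operatorname{curl}f\|_{\omega_T}.$$

**Examples.** Condition (G) holds with $\tau_h=\nabla u_h$ for every conforming mixed method whose velocity space contains $V_{2d}$, because the pressure term vanishes on $Z_c$. This remains true if the load is tested with a reconstruction that fixes $Z\cap V_{2d}$. Condition (D0) holds if $u_h\in Z$ or if the pressure space contains the piecewise constants. Condition (D1) holds if it contains the continuous piecewise linears. In particular, Taylor–Hood and Scott–Vogelius elements of degree at least $2d$ are covered on every mesh, including meshes with nearly singular vertices.

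For $H(\operatorname{div})$-conforming symmetric interior penalty methods of degree at least $2d$, take $\tau_h=\nabla_hu_h-L$. Here $L\in\mathbb P_{2d-1}$ is defined by $(L,\xi)=\sum_F([u_h],\{\xi\}n_F)_F$ for all $\xi\in\mathbb P_{2d-1}$, with $\{\cdot\}$ the usual DG average. Then (G) and (D0) hold. Since $L$ has fixed degree, $\|L\|_T\lesssim|||u-u_h|||_T$, so the middle term of $\mathcal E_T$ can be dropped. The jumps of the error are known exactly and can be added to $\eta$ with any penalty weight.

The next theorem covers the low-order methods of [LM]. Let $1\le r\le k$ and $V_1\subset V_h\subset V_k$, and let $\mathcal R$ be the $\mathrm{BDM}_r$ interpolant. Suppose $u_h\in V_h$ and $p_h\in\mathbb P_{r-1}$ satisfy
$$(\nabla u_h,\nabla v)-(p_h,\operatorname{div}v)=(f,\mathcal Rv)\quad\forall v\in V_h,\qquad\Pi_{r-1}\operatorname{div}u_h=0.\tag{1}$$
We use the following local stability property, verified in Section 8 for the five pairs tabulated in [LM].

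**(L)** For each interior face $F=T_+\cap T_-$ there is $v_F\in V_h$, supported in $\omega_{T_+}\cup\omega_{T_-}$, with $\|\nabla v_F\|\le\Lambda h_F^{-d/2}$ and
$$\Pi_{r-1}\operatorname{div}v_F=\chi_F:=|T_+|^{-1}1_{T_+}-|T_-|^{-1}1_{T_-}.$$

**Theorem 2.** *For method (1), with $\tau_h=\nabla u_h$, the local construction of Section 8 gives $\|\nabla(u-u_h)\|\le\eta$. Adding a gradient to $f$ does not change $\eta$. Under (L), with constants depending also on $k$ and $\Lambda$,*
$$\eta_T+\mu_T\lesssim\|\nabla(u-u_h)\|_{\omega_T^2}+\operatorname{osc}(\omega_T^2)+\sum_{K\subset\omega_T^2}\operatorname{con}_K,$$
*where*
$$\operatorname{con}_K:=h_K\|(1-\Pi_{r-2})\Delta u_h\|_K\lesssim\|\nabla(u-u_h)\|_K+\min_{w\in\mathbb P_{r-2}}\|\Delta u-w\|_{-1,K}.$$

The term $\operatorname{con}_K$ vanishes if $V_h\subset V_r$. If $u\in H^2$, the last minimum and the oscillation are both bounded by the term $h\|(1-\Pi_{r-2})\Delta u\|$ already present in [LM, Theorem 8.1]. The face traces in that theorem are gone.

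**Theorem 3.** *Let $k\ge2d$ and let $u_h\in\mathbb P_k$ be arbitrary. There is a unique $e_c\in V_c$ such that $u_h+e_c$ satisfies (D0) and satisfies (G) with $\tau_h=\nabla_h(u_h+e_c)$. Let $\eta'$ be the estimator of $u_h+e_c$. Then*
$$\|\nabla_h(u-u_h)\|\le\|\nabla e_c\|+\eta'\lesssim|||u-u_h|||_\Omega+\operatorname{osc}(\Omega),$$
*and the middle quantity is invariant under gradient forces. The space $V_c$ is spanned by $d$ functions per interior vertex and one per interior face.*

## 3. Tools

### 3.1 Quoted results

**Poincaré operators** [CM, Corollary 3.4 and Section 4]. The following hold on the reference simplex and transfer to $T$ by affine pullback.

- **(R1)** $R_T$ extends to $H^{-1}(T)^d$, with $\|R_T\ell\|_T\lesssim\|\ell\|_{-1,T}$ and $\|\nabla R_Tf\|_T\lesssim\|f\|_T$. For $q\in L^2(T)$, the function $R_T\nabla q-q$ is constant.
- **(R2)** There is a linear operator $R_T'$ with $f-\nabla R_Tf=R'_T\operatorname{curl}f$ and $\|\nabla R'_T\zeta\|_T\lesssim\|\zeta\|_T$ for all $\zeta\in L^2$.
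- **(R3)** $R_T$ and $R_T'$ map polynomials of degree $m$ to polynomials of degree $m+1$.

**Patch problems.** See [BPS, EV1] for $d=2$, and [EV2] and [CV, Section 3] for $d=3$. The constants do not depend on the degree $m$. Let $H_a=H^1(\omega_a)$ for an interior vertex. For a boundary vertex, require in addition a zero trace on the boundary faces containing $a$.

- **(P1)** Let $\ell(v)=\sum_{T\ni a}(r_T,v)_T+\sum_{F\ni a,\ F\not\subset\partial\Omega}(r_F,v)_F$ have polynomial data of degree $m$. Assume $\ell(1)=0$ if $a$ is interior. Then there is a broken Raviart–Thomas field $\varsigma$ of order $m$ with
$$(\varsigma,\nabla v)_{\omega_a}=\ell(v)\quad\forall v\in H_a,\qquad\|\varsigma\|_{\omega_a}\lesssim\sup_{v\in H_a,\ \|\nabla v\|=1}\ell(v).$$
The constraint is finite-dimensional: it prescribes divergences, normal jumps and normal traces.
- **(P2)** If $\chi\in\mathbb P_m$ vanishes on the faces of $\omega_a$ opposite $a$, then
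$$\min_{v\in\mathbb P_m\cap H^1_0(\omega_a)}\|\nabla_h(\chi-v)\|_{\omega_a}\lesssim\min_{v\in H^1_0(\omega_a)}\|\nabla_h(\chi-v)\|_{\omega_a}.$$

**Broken Poincaré–Friedrichs inequality.** For piecewise $H^1$ functions $w$, let $\bar w_a$ be the mean over $\omega_a$ if $a$ is interior, and $0$ otherwise. Then
$$h^{-1}\|w-\bar w_a\|_{\omega_a}+\|\nabla_h(\psi_a(w-\bar w_a))\|_{\omega_a}\lesssim\|\nabla_hw\|_{\omega_a}+\sum_{F\ni a}h^{-1/2}\|[w]\|_F.\tag{2}$$
One may omit $\bar w_a$ if $w$ vanishes on the faces opposite $a$.

**Weighted Poincaré inequality** [CW]. Let $\vartheta>0$ be concave on a bounded convex domain $K$, let $w$ be Lipschitz, and let $c$ be its $\vartheta^2$-weighted mean. Then
$$\|\vartheta(w-c)\|_K\le\pi^{-1}\operatorname{diam}(K)\,\|\vartheta\nabla w\|_K.\tag{3}$$

### 3.2 Explicit constants

The first estimate below uses the Legendre operator of the simplex, as in [BS]. The second is an explicit form of a trace estimate known from [Ch].

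**Lemma 4.** *For an $n$-simplex $K$, a face $F$ of $T$, and $w\in H^1$,*
$$\|(1-\Pi_k)w\|_K\le\kappa_K\|(1-\Pi_{k-1})\nabla w\|_K,\qquad\|(1-\Pi_k)(w|_F)\|_F\le\kappa_{T,F}\|\nabla w\|_T.$$

*Proof.* By density, let $w$ be a polynomial. With vertices $a_i$ and barycentric coordinates $\lambda_i$ of $K\subset\mathbb R^n$, put
$$M=\sum_{i<j}\lambda_i\lambda_j\,(a_i-a_j)\otimes(a_i-a_j)=\sum_i\lambda_i\,a_i\otimes a_i-x\otimes x.$$
The first form shows that $M$ annihilates the normal on $\partial K$. The second shows that $\xi\cdot M\xi$ is a variance of the numbers $a_i\cdot\xi$, so $0\le M\le h_K^2/4$.

The operator $\mathcal L=-\operatorname{div}M\nabla$ is symmetric on polynomials. If $q$ has degree at most $m$, Euler's identity shows that $\mathcal Lq-m(m+n)q$ has degree at most $m-1$. Hence $\mathcal L$ acts as $m(m+n)$ on the orthogonal polynomials of degree $m$.

Let $e=(1-\Pi_k)w$. For a vector polynomial $P$ of degree $k-1$ we have $(MP,\nabla e)=-(\operatorname{div}(MP),e)=0$. Therefore $(M\nabla e,\nabla e)=(M(1-\Pi_{k-1})\nabla w,\nabla e)$. The Cauchy–Schwarz inequality gives
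$$(k+1)(k+1+n)\|e\|^2\le(M\nabla e,\nabla e)\le\tfrac14h_K^2\|(1-\Pi_{k-1})\nabla w\|^2 .$$

For the trace estimate, let $a$ be the vertex opposite $F$. For $y\in F$ put $w_t(y)=w(a+t(y-a))$, and set
$$N(t)=\|(1-\Pi_k)w_t\|_F^2,\qquad G(t)=\int_F|(\nabla w)(a+t(y-a))|^2\,dy.$$
The first estimate on $F$ gives $N\le\kappa_F^2t^2G$. Hence $N'\le2N^{1/2}\|\partial_tw_t\|_F\le2\kappa_Fh_TtG$. Since $N(0)=0$,
$$N(1)=\int_0^1(t^{d-2}N)'\,dt\le\big((d-2)\kappa_F^2+2\kappa_Fh_T\big)\int_0^1t^{d-1}G\,dt .$$
The last integral equals $|F|\,\|\nabla w\|_T^2/(d|T|)$. ∎

The next proof makes quantitative a known route from an improved Poincaré inequality to the inf-sup condition; compare [CD, Zs]. Inf-sup constants of subdomains were used for error control in [Re].

**Lemma 5.** *For $q\in L^2_0(T)$ there is $v\in H^1_0(T)^d$ with $\operatorname{div}v=q$ and $\|\nabla v\|_T\le7\gamma_T\|q\|_T$.*

*Proof.* Let $w\in H^1_0(T)^d$ solve $(\nabla w,\nabla v)=(q,\operatorname{div}v)$ for all $v\in H^1_0(T)^d$. By duality it suffices to prove $\|q\|\le7\gamma_T\|\nabla w\|$.

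The function $\chi=q-\operatorname{div}w$ has mean zero and satisfies
$$(\operatorname{curl}w,\operatorname{curl}v)=(\chi,\operatorname{div}v)\qquad\forall v\in H_0^1(T)^d.$$
Testing with gradients shows that $\chi$ is harmonic.

Put the incentre at the origin. Let $\vartheta$ be the distance to $\partial T$ divided by the inradius. It is concave, $|\nabla\vartheta|=\gamma_T/h_T$, and $x\cdot\nabla\vartheta=\vartheta-1$ almost everywhere. The next steps are justified by using $(\vartheta-\epsilon)_+$ and letting $\epsilon\to0$.

Test with $v=\vartheta^2\nabla\chi$, for which $\operatorname{curl}v=2\vartheta\nabla\vartheta\times\nabla\chi$. This gives
$$h_T\|\vartheta\nabla\chi\|\le2\gamma_T\|\operatorname{curl}w\|.$$
Let $\chi_0$ be $\chi$ minus its $\vartheta^2$-weighted mean. Since $\operatorname{div}(\vartheta x)=(d+1)\vartheta-1$, integration by parts and (3) give
$$\|\chi_0\|^2=(d+1)(\vartheta\chi_0,\chi_0)+2(\vartheta\,x\cdot\nabla\chi,\chi_0)\le\Big(\frac4\pi+2\Big)h_T\|\vartheta\nabla\chi\|\,\|\chi_0\|.$$
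Thus $\|\chi\|\le\|\chi_0\|\le6.6\,\gamma_T\|\operatorname{curl}w\|$. Finally, $\|\nabla w\|^2=\|\operatorname{div}w\|^2+\|\operatorname{curl}w\|^2$ and $\gamma_T\ge2$, so
$$\|q\|\le\|\operatorname{div}w\|+\|\chi\|\le(1+6.6^2\gamma_T^2)^{1/2}\|\nabla w\|\le7\gamma_T\|\nabla w\|.\qquad∎$$

## 4. A coarse space of degree $2d$

The space $V_c$ has the degrees of freedom of the Bernardi–Raugel element. It is a polynomial relative of the macro-element in [GN]. For local Fortin operators in two dimensions see [EGNST].

Let $Q(T)$ be the space of polynomials of degree at most $2d-1$ that vanish on all $(d-2)$-dimensional subsimplices of $T$. Let $\theta_T\in Q(T)$ be the product of the barycentric coordinates, normalised to integral one. The surjectivity in the next lemma is due to Vogelius [Vo] for $d=2$ and to Neilan [Ne] for $d=3$. We include a short proof.

**Lemma 6.** *There is a linear map $B_T$ from polynomials of degree at most $2d-1$ to polynomial fields of degree at most $2d$ in $H^1_0(T)^d$, such that $B_T1=0$, $\|\nabla B_Tq\|_T\lesssim\|q\|_T$, and*
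$$\operatorname{div}B_Tq=q-\theta_T\int_Tq\qquad\forall q\in Q(T).$$

*Proof.* Put $N_\alpha=\lambda^\alpha/\alpha!$. A basis of $Q(T)$ consists of the $N_\alpha$ with $|\alpha|=2d-1$ and at most one zero entry. These all have the same integral.

Let $\mathbf e_i$ denote the unit multi-indices. If $|\beta|=2d$ and all entries of $\beta$ are positive, then $N_\beta$ vanishes on $\partial T$ and
$$\operatorname{div}\big(N_\beta\,(a_i-a_j)\big)=N_{\beta-\mathbf e_i}-N_{\beta-\mathbf e_j}.$$
These differences connect all basis indices. Indeed, an index with a zero entry has another entry at least $2$, since $2d-1>d$, and moving one unit makes it positive. Any two positive indices are joined by unit moves through positive indices.

So every element of $Q(T)$ with mean zero is the divergence of a bubble of degree $2d$. On the reference simplex choose $B$ linearly on $Q$, and extend it with $B1=0$. This is possible because $1\notin Q$. Transfer to $T$ by $v(A\hat x+b)=A\hat v(\hat x)$, which preserves the divergence. ∎

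For $v\in V_{2d}$ define $Jv=v-\sum_TB_T(\operatorname{div}v|_T)$. The operator $J$ preserves face traces, acts element by element, and fixes $V_1$. If $\operatorname{div}v|_T\in Q(T)$, then $\operatorname{div}Jv|_T\in\mathbb R\theta_T$.

**Face fields.** For an interior face let $b_F=\prod_{a\in F}\psi_a$ and $w_F=J(b_F^2n_F)/\int_Fb_F^2$. The divergence of $b_F^2n_F$ has the factor $b_F$, so it lies in $Q(T_\pm)$. Hence $w_F$ is supported in $T_+\cup T_-$, and
$$\operatorname{div}w_F=\theta_{T_+}-\theta_{T_-},\qquad\|\nabla w_F\|\lesssim h^{-d/2}.\tag{4}$$
Its flux is one through $F$ and zero through all other faces.

**Edge fields.** Let $\varphi(t)=3t^2-2t^3$ if $d=2$, and $\varphi(t)=10t^3-15t^4+6t^5$ if $d=3$. For an oriented edge $e=(a,b)$ not contained in $\partial\Omega$ and $D\in\mathbb R^d$, put
$$y_e^0(D)=\big(\varphi(\psi_a)\psi_b-\varphi(\psi_b)\psi_a\big)D .$$
For $d=2$ let $y_e=y_e^0$. For $d=3$ let $\xi(x)=(x-a)\cdot(b-a)/|b-a|^2$ and $y_e(D)=y^0_e(D)+30\psi_a^2\psi_b^2\,l_e(D)$, where
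$$l_e(D)=\big((1-\xi)\psi_b-\xi\psi_a\big)D+\tfrac12(D\cdot\nabla\xi)\big(x-a-\xi\,(b-a)\big).$$
In both cases $y_e(D)$ has degree at most $2d$ and the factor $\psi_a\psi_b$. So $Y_e(D):=Jy_e(D)$ lies in $V_{2d}$ and is supported in the patch $\omega_e$ of elements containing $e$. By scaling,
$$h^{-1}\|Y_e(D)\|+\|\nabla Y_e(D)\|\lesssim h^{d/2-1}|D|.\tag{5}$$
For $v\in V_1$ define
$$Ev=v-\sum_{e=(a,b)}Y_e\big(v(b)-v(a)\big).\tag{6}$$
Boundary edges need no term, since $v(b)-v(a)=0$ there.

**Lemma 7.** *For $v\in V_1$ and every $T$, $\operatorname{div}Ev|_T\in\mathbb R\theta_T$.*

*Proof.* We have $Ev=J\big(v-\sum_ey_e(v(b)-v(a))\big)$. It suffices to show that the divergence of the field in parentheses lies in $Q(T)$. On $T$,
$$\tilde v:=v-\sum_ey_e^0(v(b)-v(a))=v-\sum_a\varphi(\psi_a)\,(v-v(a)),$$
so
$$\operatorname{div}\tilde v=\Big(1-\sum_a\varphi(\psi_a)\Big)\operatorname{div}v+\sum_a\varphi'(\psi_a)\,(v(a)-v)\cdot\nabla\psi_a .$$
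This vanishes at the vertices, which settles $d=2$.

Let $d=3$, let $e=(a,b)$ be an edge of $T$, and put $D=v(b)-v(a)$. Since $\varphi(t)+\varphi(1-t)=1$ and $\varphi'(t)=30t^2(1-t)^2$,
$$\operatorname{div}\tilde v=30\psi_a^2\psi_b^2\;D\cdot(\psi_a\nabla\psi_b-\psi_b\nabla\psi_a)\qquad\text{on }e.$$
On $e$ we have $\xi=\psi_b=1-\psi_a$. Hence $l_e(D)=0$ on $e$, and
$$\operatorname{div}l_e(D)=D\cdot(\psi_a\nabla\psi_b-\psi_b\nabla\psi_a-\nabla\xi)+\tfrac12(D\cdot\nabla\xi)(3-1)\qquad\text{on }e.$$
So $30\psi_a^2\psi_b^2\,l_e(D)$ has the same divergence as $\tilde v$ on $e$. Its gradient vanishes on the other edges of $T$, because of the squared factors. ∎

Set $V_c=EV_1+\operatorname{span}\{w_F\}$. By (4) and Lemma 7,
$$Z_c=V_c\cap Z=\Big\{v\in V_c:\int_T\operatorname{div}v=0\ \text{ for all }T\Big\}.\tag{7}$$

## 5. Pressure recovery

Let $\ell\in V^*$ vanish on $Z_c$. Put $\phi|_T=R_T(\ell|_T)$, where $\ell|_T$ is the restriction to $H^1_0(T)^d$.

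The functional $\ell(v)+(\phi,\operatorname{div}v)$ vanishes on $Z_c$. By (7), on $V_c$ it factors through the numbers $\int_T\operatorname{div}v$. So there is $c\in\mathbb P_0$ such that, with $p_*=\phi+c$,
$$\rho(v):=\ell(v)+(p_*,\operatorname{div}v)\quad\text{vanishes on }V_c.\tag{8}$$
No global system has to be solved, because testing with $w_F$ gives
$$[c]_F=-\ell(w_F)-(\phi,\operatorname{div}w_F),$$
and $\rho$ depends on $c$ only through these jumps.

Define $m_e\in\mathbb R^d$ by $m_e\cdot D=\rho(Y_e(D))$, and set
$$\delta=\sum_{e=(a,b)}\frac{1_{\omega_e}}{|\omega_e|}\;m_e\otimes(b-a)\in\mathbb P_0 .$$
For $v\in V_1$ we have $\nabla v\,(b-a)=v(b)-v(a)$ on $\omega_e$. Thus (6) and (8) give
$$\rho(v)=(\delta,\nabla v)\qquad\forall v\in V_1.\tag{9}$$
By (5),
$$\|\delta\|_T\lesssim\sum_{a\in T}\|\rho\|_{-1,\omega_a}.\tag{10}$$

**Lemma 8.** *Suppose $\ell(v)=(S,\nabla v)-(q,\operatorname{div}v)$ on $H^1_0(\omega_a)^d$, with $S,q\in L^2(\omega_a)$. Then*
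$$\|q-p_*\|_{L^2(\omega_a)/\mathbb R}+\|\rho\|_{-1,\omega_a}\lesssim\|S\|_{\omega_a}.$$

*Proof.* On $T\subset\omega_a$ we have $\ell|_T=\nabla q-\operatorname{div}S$. By (R1), for any choice of the constant $c|_T$,
$$q-p_*=\bar q_T+\epsilon,\qquad\bar q_T\in\mathbb R,\quad\epsilon|_T=R_T\operatorname{div}S,\quad\|\epsilon\|_T\lesssim\|S\|_T.\tag{11}$$
Moreover $\rho(v)=(S,\nabla v)-(q-p_*,\operatorname{div}v)$ on $H_0^1(\omega_a)^d$.

Let $F\ni a$ be an interior face. From $\rho(w_F)=0$ and (4),
$$|[\bar q]_F|=|(S,\nabla w_F)-(\epsilon,\operatorname{div}w_F)|\lesssim h^{-d/2}\|S\|_{\omega_a}.$$
The patch has boundedly many elements and is connected through such faces. This proves the bound for $q-p_*$. The bound for $\rho$ follows because $\operatorname{div}v$ has mean zero on $\omega_a$. ∎

## 6. The estimator

From now on $\ell(v)=(f,v)-(\tau_h,\nabla v)$ and $S=\nabla u-\tau_h$. Then $\ell(v)=(S,\nabla v)-(p,\operatorname{div}v)$.

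Call a pair $(p_*,\delta)$ *balanced* if:

- $p_*-R_T(f+\operatorname{div}\tau_h)$ is constant on each $T$, and $\delta\in\mathbb P_0$;
- the functional $\rho=\ell+(p_*,\operatorname{div}\,\cdot\,)$ satisfies (9).

Under (G), Section 5 produces a balanced pair. The following constructions work for any balanced pair.

### 6.1 The stress

By (R1), $p_*$ is piecewise $H^1$. Integration by parts gives
$$\rho(v)=\sum_T(g,v)_T+\sum_{F\not\subset\partial\Omega}(j,v)_F,\qquad g=f+\operatorname{div}\tau_h-\nabla p_*,\quad j=[p_*I-\tau_h]n_F .$$
By (R3), $g-(f-\nabla R_Tf)$ and $j-[Rf]n_F$ are polynomials of degree at most $k$. Put
$$\rho_h(v)=\sum_T(\Pi_kg,v)_T+\sum_{F\not\subset\partial\Omega}(\Pi_kj-[\delta]n_F,v)_F .$$
Apply Lemma 4, splitting each face term equally between its two elements. For $v\in V$ this gives
$$\rho(v)=\rho_h(v)+(\delta,\nabla v)+o(v),\qquad|o(v)|\le\sum_T\operatorname{osc}_T\|\nabla v\|_T.\tag{12}$$
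The remainder $o$ vanishes on $V_1$, since $k\ge1$. By (9), so does $\rho_h$.

Hence (P1) applies row by row, with $m=k+1$, to $v\mapsto\rho_h(\psi_av)$. Let $\varsigma_a$ be the broken Raviart–Thomas matrix field of least $L^2$ norm with
$$(\varsigma_a,\nabla v)_{\omega_a}=\rho_h(\psi_av)\qquad\forall v\in H_a^d.$$
Extend it by zero and set
$$\sigma_*=\tau_h+\delta+\sum_a\varsigma_a .$$

### 6.2 The velocity

As in [EV1], let $s_a\in\mathbb P_{k+1}\cap H_0^1(\omega_a)^d$ minimise $\|\nabla_h(\psi_au_h-s_a)\|_{\omega_a}$, and put $s=\sum_as_a$. If $u_h\in V$, then $s=u_h$. For $a\in T$ define
$$m_{T,a}=\begin{cases}\int_{\partial T}\psi_a\,(s-\hat u_h)\cdot n_T&\text{if (D0) holds},\\[2pt](\operatorname{div}s,\psi_a)_T+(s-u_h,\nabla\psi_a)_T&\text{otherwise, under (D1)}.\end{cases}$$
In both cases
$$\sum_{a\in T}m_{T,a}=\int_T\operatorname{div}s,\qquad\sum_{T\ni a}m_{T,a}=0.$$

By the second identity, (4) and face-connectedness, there is a combination $z_a$ of the $w_F$ with $F\ni a$ such that $\int_T\operatorname{div}z_a=m_{T,a}$ for all $T\ni a$. Choose the one that minimises $\|\nabla z_a\|$. Routing the fluxes along a spanning tree of the patch shows that $\|\nabla z_a\|\lesssim h^{-d/2}\max_T|m_{T,a}|$. Set
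$$s_*=s-\sum_az_a .$$
By the first identity, $\int_T\operatorname{div}s_*=0$ for every $T$.

### 6.3 Reliability and efficiency

**Proposition 9.** *Let $(p_*,\delta)$ be balanced and assume (D0) or (D1). Then $\|\nabla_h(u-u_h)\|\le\eta$, and*
$$\eta_T+\mu_T\lesssim\mathcal E_T+\sum_{a\in T}\Big(\|p-p_*\|_{L^2(\omega_a)/\mathbb R}+\|\delta\|_{\omega_a}\Big).$$

*Proof. Upper bound.* Let $z\in Z$ minimise $\|\nabla_h(z-u_h)\|$. By orthogonality,
$$\|\nabla_h(u-u_h)\|^2=\|\nabla(u-z)\|^2+\|\nabla_h(z-u_h)\|^2 .$$
For $v\in Z$ we have $\ell(v)=\rho(v)$ and $\rho_h(v)=\sum_a(\varsigma_a,\nabla v)$. So (12) gives
$$(\nabla(u-z),\nabla v)=(f,v)-(\nabla_hu_h,\nabla v)=(\sigma_*-\nabla_hu_h,\nabla v)+o(v)\le\sum_T\eta_T\|\nabla v\|_T,$$
where we used that $\nabla v$ is trace-free. Taking $v=u-z$ yields $\|\nabla(u-z)\|^2\le\sum_T\eta_T^2$.

By Lemma 5 there are $v_T\in H^1_0(T)^d$ with $s_*-\sum_Tv_T\in Z$ and $\|\nabla v_T\|\le7\gamma_T\|\operatorname{div}s_*\|_T$. Comparing $z$ with this field gives $\|\nabla_h(z-u_h)\|^2\le\sum_T\mu_T^2$.

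*Efficiency of $\eta_T$.* For $v\in H_a^d$ put $w=\psi_a(v-\bar v_a)\in H^1_0(\omega_a)^d$. Then $\rho_h(\psi_av)=\rho_h(w)$, and $\|\nabla w\|\lesssim\|\nabla v\|_{\omega_a}$ by (2). Now use (P1), (12) and the identity $\rho(w)=(S,\nabla w)-(p-p_*,\operatorname{div}w)$:
$$\|\varsigma_a\|\lesssim\|\rho_h\|_{-1,\omega_a}\lesssim\|S\|_{\omega_a}+\|p-p_*\|_{L^2(\omega_a)/\mathbb R}+\|\delta\|_{\omega_a}+\operatorname{osc}(\omega_a).$$
Summing over $a\in T$ bounds $\eta_T$.

*Efficiency of $\mu_T$.* Let $e=u-u_h$. Use (P2) with the competitor $\psi_a(u-\bar e_a)$, and then (2), to bound $\|\nabla_h(\psi_au_h-s_a)\|$ by a multiple of $|||e|||_{\omega_a}$. Apply (2) also to $\psi_au_h-s_a$, whose jumps are $\psi_a[u_h]$. Summing over $a\in T$,
$$\|\nabla(u_h-s)\|_T+h_T^{-1}\|u_h-s\|_T\lesssim|||e|||_{\omega_T}.$$
With the trace inequality and $\operatorname{div}s=\operatorname{div}(s-u)$, this gives $|m_{T,a}|\lesssim h^{d/2}|||e|||_{\omega_T}$ in both cases. Hence $\|\nabla(u_h-s_*)\|_T\lesssim|||e|||_{\omega_T^2}$. The same bound follows for $\operatorname{div}s_*=\operatorname{div}(s_*-u)$. ∎

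## 7. Proof of Theorem 1

**Parts 1 and 2.** Use the balanced pair of Section 5. Lemma 8 with $q=p$, together with (10), bounds the last sum in Proposition 9 by a multiple of $\|S\|_{\omega_T^2}\le\mathcal E_T$.

**Part 3.** Adding $\nabla q$ to $f$ preserves (G). By (R1) it adds $q$ to $Rf$, up to a piecewise constant. So $\operatorname{osc}_T$ is unchanged. The function $p_*+q$ satisfies (8) for the new data, and (8) determines the recovered pressure up to one global constant. Hence $\rho$, $g$, $j$, $\delta$ and $\sigma_*$ are unchanged. The field $s_*$ does not involve $f$.

**Part 4.** By (R1) and (R3), subtracting $\nabla q+f_h$ from $f$ does not change $\operatorname{osc}_T$. By (R1) and Lemma 4,
$$\|f-\nabla R_Tf\|_T\lesssim\|f\|_T,\qquad\|(1-\Pi_k)[Rf]\|_F\lesssim(h/k)^{1/2}\|f\|_{T_+\cup T_-}.$$
This proves the first bound.

Now let $f\in H(\operatorname{curl},\Omega)$. Put $G=f-\nabla_hRf$ and $\zeta=(1-\Pi_{k-2})\operatorname{curl}f$. By (R2) and (R3), $G|_T$ differs from $R_T'\zeta$ by a polynomial of degree at most $k-1$. Lemma 4, whose proof is valid for every degree $\ge0$, then gives
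$$\|(1-\Pi_k)G\|_T\lesssim\frac hk\|\zeta\|_T,\qquad\|(1-\Pi_{k-1})[G]\|_F\lesssim\Big(\frac hk\Big)^{1/2}\|\zeta\|_{T_+\cup T_-}.$$
The tangential trace of $f$ does not jump across $F$. So the surface gradient of $[Rf]$ is minus the tangential part of $[G]$, and in particular $[Rf]\in H^1(F)$. Lemma 4 on $F$ yields
$$\|(1-\Pi_k)[Rf]\|_F\le\kappa_F\|(1-\Pi_{k-1})[G]\|_F\lesssim(h/k)^{3/2}\|\zeta\|_{T_+\cup T_-}.$$
Multiplying the element term by $\kappa_T$ and the face term by $\kappa_{T,F}$ gives the second bound. ∎

## 8. Proof of Theorem 2

In this section constants may depend on $k$ and $\Lambda$. We use these standard properties of $\mathcal R$:

- It acts element by element and fixes $V_1$.
- $\operatorname{div}\mathcal Rv=\Pi_{r-1}\operatorname{div}v$, and $v-\mathcal Rv$ is orthogonal to $\mathbb P_{r-2}$.
- $\|v-\mathcal Rv\|_T+h^{1/2}\|v-\mathcal Rv\|_{\partial T}\lesssim h\|\nabla v\|_T$.

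**Construction and upper bound.** Take $\delta=0$, and fix the constants in $p_*$ by $\Pi_0p_*=\Pi_0p_h$. Testing (1) with $v\in V_1$ shows that this pair is balanced. Condition (D0) holds, so Proposition 9 gives the upper bound. Adding $\nabla q$ to $f$ leaves $u_h$ fixed and adds $\Pi_{r-1}q$ to $p_h$. It therefore adds $q$ to $p_*$, and invariance follows as in Section 7.

**Efficiency.** Let $\bar q=\Pi_0(p-p_*)$ and $\tilde p=p_*+\bar q$. By (11), $\|p-\tilde p\|_T\lesssim\|S\|_T$. In view of Proposition 9, it remains to prove for each interior face $F$ that
$$h^{d/2}|[\bar q]_F|\lesssim\|S\|_\omega+\operatorname{osc}(\omega)+\sum_{K\subset\omega}\operatorname{con}_K,\qquad\omega=\omega_{T_+}\cup\omega_{T_-}.\tag{13}$$

Define $\tilde\rho$ and $\tilde j$ like $\rho$ and $j$, with $\tilde p$ in place of $p_*$. The element residual $g$ is the same, and $|\tilde\rho(v)|\lesssim\sum_K\|S\|_K\|\nabla v\|_K$. Let $K\subset\omega$, and let $F'$ be a face shared by two elements of $\omega$. The standard bubble function estimates [Ve] give
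$$h\|g\|_K+h^{1/2}\|\tilde j\|_{F'}\lesssim\|S\|_\omega+\operatorname{osc}(\omega).$$
Since $u_h$ is continuous, $n\cdot[\nabla u_h]n=[\operatorname{div}u_h]$, so $[\tilde p]=\tilde j\cdot n+[\operatorname{div}u_h]$. Also $\operatorname{div}u_h=-\operatorname{tr}S$. By the discrete trace inequality, $h^{1/2}\|[\tilde p]\|_{F'}$ therefore obeys the same bound.

Take $v=v_F$ from (L) and $z=\mathcal Rv$, so that $\operatorname{div}z=\chi_F$. Then
$$(p_h,\operatorname{div}v)=(p_h,\chi_F)=(p_*,\chi_F)=(\tilde p,\operatorname{div}z)-[\bar q]_F .$$
Insert this in (1) and integrate by parts:
$$\begin{aligned}[\bar q]_F&=\tilde\rho(v)+(f,z-v)+(\tilde p,\operatorname{div}(z-v))\\&=\tilde\rho(v)+\sum_K(g-\Delta u_h,z-v)_K+\sum_{F'}\big([\tilde p],(z-v)\cdot n_{F'}\big)_{F'}.\end{aligned}$$
Here $\Delta u_h$ may be replaced by $(1-\Pi_{r-2})\Delta u_h$. The bounds above and $\|\nabla v\|\le\Lambda h_F^{-d/2}$ give (13).

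Finally, for $w\in\mathbb P_{r-2}$ an inverse estimate gives
$$\operatorname{con}_K\lesssim\|\Delta u_h-w\|_{-1,K}\le\|\nabla(u-u_h)\|_K+\|\Delta u-w\|_{-1,K}.\qquad∎$$

**Verification of (L).** Suppose $V_h$ contains the face bubbles $b_Fn_F$ and the fields $\theta_T\nabla q$ for polynomials $q$ of degree at most $r-1$. The map $q\mapsto-\Pi_{r-1}\operatorname{div}(\theta_T\nabla q)$ is positive definite on such polynomials with mean zero. So $b_Fn_F/\int_Fb_F$ can be corrected on $T_\pm$ to give $v_F$, and the norm bound follows by scaling. This covers the planar pairs $P_2$–$P_0$, $P_3$–$P_1$ and $P_2^+$–$P_1$, and the three-dimensional pair $P_2^+$–$P_1$ of [LM].

Now consider Scott–Vogelius elements $V_h=V_r$, $r\ge d$, on barycentric refinements. Here $\mathcal R$ is the identity on $V_h$. On each macro-element $K$, the divergence has a bounded right inverse from $\mathbb P_{r-1}\cap L^2_0(K)$ into $\mathbb P_r\cap H^1_0(K)^d$ [GN]. If $T_\pm$ lie in the same macro-element, apply it to $\chi_F$. Otherwise first subtract the divergence of the unit-flux bubble of the common macro-face. The support condition holds because all elements of a macro-element share its barycentre.

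## 9. Proof of Theorem 3, and rough data

Let $e=u-u_h$ and $v_1=\sum_a\bar e_a\psi_a\in V_1$. Then $e-v_1=\sum_a\psi_a(e-\bar e_a)$. By (2), (5) and (6),
$$\|\nabla(e-Ev_1)\|_T+h_T^{-1}\|e-Ev_1\|_T\lesssim|||e|||_{\omega_T}.$$
Put
$$v_c=Ev_1+\sum_{F\not\subset\partial\Omega}\Big(\int_F(u-\hat u_h-Ev_1)\cdot n_F\Big)w_F\in V_c.$$
The trace inequality and (4) give $\|\nabla v_c\|\lesssim|||e|||_\Omega$. On every face, $\hat u_h+v_c$ has the same flux as $u$. So $u_h+v_c$ satisfies (D0).

By (7), the fields in $V_c$ with this property are exactly $v_c+z_c$ with $z_c\in Z_c$. For $e_c=v_c+z_c$, condition (G) reads
$$(\nabla z_c,\nabla v)=(\nabla_h(e-v_c),\nabla v)\qquad\forall v\in Z_c.$$
This has a unique solution, and $\|\nabla e_c\|\lesssim|||e|||_\Omega$. The conditions defining $e_c$ involve only $u_h$ and the action of $f$ on $Z_c$. So $e_c$ is computable and invariant under gradient forces. Theorem 1 for $u_h+e_c$, the triangle inequality and the finite overlap of patches finish the proof. ∎

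Lemma 8 also localises the velocity error for rough forces, with no oscillation term. Let $Z_a=Z\cap H^1_0(\omega_a)^d$, normed by $\|\nabla\cdot\|$.

**Corollary 10.** *If $\ell\in V^*$ vanishes on $Z_c$, then*
$$\frac1{d+1}\sum_a\|\ell\|_{Z_a^*}^2\le\|\ell\|_{Z^*}^2\lesssim\sum_a\|\ell\|_{Z_a^*}^2 .$$
*For $f\in H^{-1}(\Omega)^d$ and a divergence-free Galerkin solution of degree at least $2d$, take $\ell$ to be the residual. The middle term is then $\|\nabla(u-u_h)\|^2$.*

*Proof.* Let $u_a\in Z_a$ be the Riesz representative of $\ell|_{Z_a}$. The left inequality follows by testing with $\sum_au_a$.

The divergence maps $H_0^1(\omega_a)^d$ onto $L^2_0(\omega_a)$, by (4) and Lemma 5. So $\ell$ has the representation required in Lemma 8, with $S=\nabla u_a$. Hence $\|\rho\|_{-1,\omega_a}\lesssim\|\ell\|_{Z_a^*}$. For $v\in Z$ and $v_1=\sum_a\bar v_a\psi_a$, (9) gives
$$\ell(v)=\sum_a\rho\big(\psi_a(v-\bar v_a)\big)+(\delta,\nabla v_1).$$
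Conclude with (2), (10) and the Cauchy–Schwarz inequality. ∎

## 10. Remarks and limitations

**Data integrals.** As usual, integrals of the data are assumed to be exact. The upper bounds remain valid if $Rf$ is replaced, both in $p_*$ and in $\operatorname{osc}_T$, by any piecewise $H^1$ function. An approximate evaluation of $Rf$ therefore does not affect the guarantee.

**The factor $7\gamma_T$.** This factor is not sharp. In $\mu_T$ one may add any field in $H^1_0(T)^d$ to $s_*$ and keep the smaller of the two values. All statements remain true. With the barycentric lifting of [GN], the modified value has no divergence term.

**Low degrees.** Below degree $2d$, local efficiency is proved only for the methods of Theorem 2. For other methods, Theorem 3 gives global efficiency. We report no numerical experiments and make no claim about the size of the efficiency index in practice.
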